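\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hS}[1]{\widehat{S_{#1}}}
\newcommand{\tS}[1]{\widetilde{S_{#1}}}
\newcommand{\tA}[1]{\widetilde{A_{#1}}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{NOETHER'S PROBLEM FOR $\widehat{S_n}$, $4\le n\le 9$,\\ OVER AN ARBITRARY FIELD}
\author{Claude}
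\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hS n$ be the double cover of $S_n$ in which transpositions and
double transpositions lift to elements of order $4$. We settle Noether's
problem for $\hS n$, $4\le n\le 9$, over every field $k$. For $n=4,5$ the
field $k(\hS n)$ is $k$-rational if and only if $\sqrt2\in k$ or $-1$ is a
sum of two squares in $k(\sqrt2)$; otherwise it is not even retract
$k$-rational. For $6\le n\le9$ it is always $k$-rational. If
$\ch k\ne2,3$, the same criterion decides the rationality of
$k(V)^{\hS4}$ for every faithful representation $V$. It also decides
Noether's problem for $SL_2(\F_9)$.
\end{abstract}

\section{Introduction}

A finitely generated field extension $L/k$ is \emph{rational} if it is
purely transcendental, and \emph{stably rational} if some rational
extension of $L$ is rational over $k$. Stably rational extensions are
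retract rational in the sense of Saltman \cite{Sa}. For a finite group
$G$, write $k(G)$ for the field of invariants of the regular
representation of $G$ over $k$. Noether's problem is to decide for which
$k$ and $G$ this field is $k$-rational. We study it for the following
groups, with the notation of \cite{GMS}.

\begin{defn}
Let $n\ge4$. There are three non-split central extensions of $S_n$ by
$\{\pm1\}$. In $\hS n$ and $\tS n$ a product of two disjoint
transpositions lifts to elements of order $4$; a transposition lifts to
elements of order $4$ in $\hS n$ and of order $2$ in $\tS n$. The third
extension $G_n$, which also makes sense for $n=3$, is the pull-back of
$C_4\to\{\pm1\}$ along the sign character. The preimage of $A_n$ in
$\hS n$, or in $\tS n$, is denoted by $\tA n$.
\end{defn}

The negative results go back to Serre, who treated $k=\Q$.

\begin{theorem}[Serre {\cite[\S\S33--34]{GMS}}; Hoshi, Kang and Yamasaki \cite{HKY}]\label{t1.2}
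Suppose that $\ch k=0$ and that the forms $\qf{1,1,1,-7}$ and $8\qf1$
are anisotropic over $k$. If a Sylow $2$-subgroup of $G$ is generalized
quaternion of order $16$, then $k(G)$ is not retract $k$-rational. This
applies to $\hS4$, $\hS5$, $SL_2(\F_7)$, $SL_2(\F_9)\simeq\tA6$ and $\tA7$.
\end{theorem}

In the positive direction, Plans \cite{Pl1,Pl2} proved that $k(\hS4)$
and $k(\hS5)$ are rational when $\Q(\sqrt{-1})\subset k$. This was
extended as follows, where $\zeta_8$ is a primitive eighth root of unity.

\begin{theorem}[Kang and Zhou \cite{KZ}]\label{t1.3}
Suppose that $\ch k\ne2,3$ and that $k(\zeta_8)/k$ is cyclic. Then
$k(\hS4)$ is $k$-rational, and so is $k(\hS5)$ if $\ch k=0$.
\end{theorem}

Kang and Zhou left open what happens when $k(\zeta_8)/k$ is not cyclic.
It turns out that cyclicity is not the right condition. The right one is
\begin{equation}\tag{C}
\sqrt2\in k,\quad\text{or $-1$ is a sum of two squares in $k(\sqrt2)$.}
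\end{equation}
Here is our main result.

\begin{theorem}\label{t1.4}
Let $k$ be any field.

{\rm(1)} Let $n=4$ or $5$. If $k$ satisfies {\rm(C)}, then $k(\hS n)$ is
$k$-rational. If it does not, then $k(\hS n)$ is not retract $k$-rational.

{\rm(2)} If $6\le n\le9$, then $k(\hS n)$ is $k$-rational.
\end{theorem}

Every field of positive characteristic satisfies (C). A number field
satisfies (C) exactly when it contains $\sqrt2$ or has no real place,
because the dyadic completions of $k(\sqrt2)$ have even degree over
$\Q_2$. Thus $k(\hS4)$ and $k(\hS5)$ are rational for $k=\Q(\sqrt{-3})$
and $k=\Q_2$, and are not rational for $k=\Q(\sqrt3)$. None of these
fields is covered by Theorem \ref{t1.2} or \ref{t1.3}. Part (2) shows that
Serre's counterexamples over $\Q$ do not continue to the next four values
of $n$. We have not been able to decide the case $n\ge10$ in
characteristic different from $2$.

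Rationality for the regular representation does not formally imply
rationality for smaller ones. For $\hS4$ we can treat them all.

\begin{theorem}\label{t1.5}
Suppose that $\ch k\ne2,3$, and let $V$ be any faithful representation
of $\hS4$ over $k$. Then $k(V)^{\hS4}$ is $k$-rational if and only if
$k$ satisfies {\rm(C)}.
\end{theorem}

Kang and Zhou also asked about $SL_2(\F_9)$ and $SL_2(\F_7)$. We show in
Theorem \ref{t6.1} that (C) is necessary and sufficient for the first
group. For the second we prove only that it is necessary.

\medskip
The proofs start from the fact that $k(\hS n)$ is a generic splitting
field of a Brauer class, which Serre's formula \cite{Se} expresses through
the trace form of the generic polynomial of degree $n$. To compute this
form we use the Calogero--Moser matrix. The idea of taking coordinates on
$k(x_1,\dots,x_n)^{S_n}$ from this matrix is due to Scavia, Tschinkel and
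Zhang \cite{STZ}, who solved Noether's problem for $A_n$ in this way. We
observe that a variant of their coordinates also describes the trace
form. We then replace Severi--Brauer varieties by quadrics. For $n=4,5$
this leads to the single hypersurface
\[
x_1^2+x_2^2+x_3^2+2x_4^2=(2y_2^2-y_1^2)(z_1^2+z_2^2+z_3^2+z_4^2),
\]
from which both halves of the criterion can be read. As in Serre's proof,
the obstruction is an unramified cohomology class. No computer
calculation is needed.

Section 2 collects the tools, and Section 3 computes the Brauer classes.
Theorems \ref{t1.4} and \ref{t1.5} are proved in Sections 4 and 5.
Section 6 deals with $\tA n$, $\tS n$ and $G_n$.

\section{Preliminaries}

\begin{theorem}[Hajja and Kang {\cite[Theorem 1]{HK}}]\label{t2.1}
Let a finite group $G$ act on a rational function field
$L(y_1,\dots,y_r)$, preserving $L$ and $\bigoplus Ly_i$. If $G$ is
faithful on $L$, then $L(y_1,\dots,y_r)^G$ is rational over $L^G$.
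\end{theorem}

\begin{theorem}[Kang and Plans {\cite[Theorem 1.1]{KP}}]\label{t2.2}
If $\ch k=p>0$ and $1\to C_p\to G\to H\to1$ is an exact sequence of
finite groups, then $k(G)$ is rational over $k(H)$.
\end{theorem}

The fields $k(S_n)$ and $k(A_n)$ are always rational, the second by
\cite[Theorem 1]{STZ}. So Theorem \ref{t2.2} proves all our assertions in
characteristic $2$. \emph{From now on $\ch k\ne2$.}

We write $(a,b)$ for a quaternion algebra and for its class in $\Br(F)$,
written additively, and we put $\HH=(-1,-1)$. We use freely the relations
$(a,-a)=(a,1-a)=0$ and $(2,-1)=(2,2)=0$. Let
$H^3(F)=H^3(F,\mathbb Z/2)$, and put
$w_2\qf{a_1,\dots,a_n}=\sum_{i<j}(a_i,a_j)$. For a ternary form
$\psi=\qf{a_1,a_2,a_3}$ let $C(\psi)=(-a_1a_2,-a_1a_3)$ be its even
Clifford algebra. Expanding this symbol gives
\begin{equation}\label{e2.1}
w_2(\psi)=C(\psi)+\HH+(-1,\det\psi).
\end{equation}

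The following facts are in \cite{La}. The norm form on the pure
quaternions of $C(\psi)$ is $\qf{\det\psi}\psi$, and two ternary forms
are similar if and only if their classes $C$ agree. A sum $Q_1+Q_2$ of
quaternion classes is again a quaternion class if and only if its
\emph{Albert form}, the difference of the two pure norm forms, is
isotropic. A form of dimension $4$ and determinant $d$ is isotropic if it
is so over $F(\sqrt d)$. In particular, (C) holds if and only if one of
the forms $\qf{1,-2}$, $\qf{1,1,1,2}$ is isotropic over $k$.

\begin{theorem}\label{t2.3}
Let $Q$ be a quaternion algebra over $F$, let $a\in F^\times$, and let
$X$ be the projective quadric of the form $\Nrd_Q\perp\qf{-a}$.

{\rm(1) (Merkurjev and Suslin \cite[Theorem 12.2]{MS})} $X$ has an
$F$-point if and only if $(a)\cup Q=0$ in $H^3(F)$.

{\rm(2) (Arason \cite[Satz 5.6]{Ar})} The kernel of $H^3(F)\to H^3(F(X))$
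is generated by $(a)\cup Q$.
\end{theorem}

A class in $H^3(L)$ is \emph{unramified} if its residue is zero at every
discrete valuation of $L$ trivial on $k$, and \emph{constant} if it comes
from $H^3(k)$.

\begin{theorem}[see {\cite[\S2]{Me}}]\label{t2.4}
The group of unramified classes is unchanged by rational extensions of
$L$. If $L$ is retract $k$-rational, every unramified class is constant.
\end{theorem}

Let $1\to\{\pm1\}\to G\to H\to1$ be a central extension and $L/F$ a
Galois extension with group $H$. The factor set of $G$ defines a class
in $H^2(H,L^\times)\subset\Br(F)$, the \emph{obstruction class}.

\begin{theorem}[Serre {\cite[Th\'eor\`eme 1]{Se}}]\label{t2.5}
Let $H=S_n$, and let $q$ be the trace form, of determinant $d$, of the
associated extension of $F$ of degree $n$. The obstruction classes of
$\tS n$, $G_n$ and $\hS n$ are $w_2(q)+(2,d)$, $(-1,d)$ and their sum,
respectively.
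\end{theorem}

For $c\in\Br(F)$ let $F[c]$ be the function field of the Severi--Brauer
variety of the division algebra in $c$. By Roquette \cite{Ro}, the
function field of any Severi--Brauer variety of class $c$ is rational
over $F[c]$. If $F'/F$ is rational, so is $F'[c]/F[c]$.

\begin{lemma}\label{l2.6}
Let $G$, $H$, $L/F$ be as above, with obstruction class $c$.

{\rm(1)} Let $G$ act on $L(y_1,\dots,y_r)$, through $H$ on $L$ and
semilinearly on $\bigoplus Ly_i$, with $-1$ acting by $y_i\mapsto-y_i$.
Then the fixed field is rational over the function field of a
Severi--Brauer variety over $F$ of dimension $r-1$ and class $c$.

{\rm(2)} If $H=S_n$ or $A_n$ and $L=k(x_1,\dots,x_n)$, then $k(G)$ is
rational over $F[c]$.
\end{lemma}

\begin{proof}
(1) The field fixed by $-1$ is $L(\PP^{r-1})(y_1^2)$. By Theorem
\ref{t2.1}, its $H$-invariants are rational over $L(\PP^{r-1})^H$. The
action of $H$ descends $\PP^{r-1}_L$ to a Severi--Brauer variety, whose
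class is the factor set of $G$.

(2) The regular representation of $G$ is the sum of that of $H$ and a
representation on which $-1$ acts as $-1$. By (1), $k(G)$ is rational
over $k(H)[c]$. The permutation representation embeds in the regular
representation of $H$, so $k(H)$ is rational over $F$ by
\cite[Theorem 1]{HK}, which allows affine as well as linear actions on
the variables $y_i$.
\end{proof}

Since we want rationality and not only stable rationality, we have to
count variables.

\begin{defn}
Write $L\approx L'$ if $L$ and $L'$ have $k$-isomorphic rational
extensions of transcendence degree $48$ over $k$. A geometrically
integral $F$-variety has \emph{property} (R) if it is rational over every
extension of $F$ over which it has a point.
\end{defn}

The relation $\approx$ is transitive. If $|G|\ge48$ and $k(G)$ is rational
over a field $L\approx k$, then $k(G)$ is $k$-rational. Property (R)
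holds for smooth projective quadrics of positive dimension, for Weil
restrictions of Severi--Brauer varieties, and for torsors under connected
rational groups.

\begin{lemma}\label{l2.8}
Let $c\in\Br(F)$ have index at most $8$. Let $X$ be an $F$-variety with
property {\rm(R)} such that $F(X)$ has transcendence degree at most $41$
over $k$. If $X$ has a point over $F[c]$, then $F[c]\approx F(X)[c]$. If
moreover $F(X)$ splits $c$, then $F[c]\approx F(X)$.
\end{lemma}

\begin{proof}
The field $F[c](X)$ has transcendence degree at most $48$. It is rational
over $F[c]$ by (R), and over $F(X)[c]$ by Roquette's theorem.
\end{proof}

Whenever we use this lemma, $c$ is a sum of at most three quaternion
classes and $F(X)$ has transcendence degree at most $15$.

\section{The obstruction classes}

Put $F_n=k(x_1,\dots,x_n)^{S_n}$. We identify $F_n(x_1)$ with the
$F_n$-space $E$ of vectors $\xi\in k(x_1,\dots,x_n)^n$ such that
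$\pi(\xi_i)=\xi_{\pi(i)}$ for all $\pi\in S_n$. Its trace form $q$
becomes $\sum\xi_i^2$.

For independent variables $s_1,\dots,s_m$ put
$B_m=k(s_1,\dots,s_m)^{S_m}$, $s=s_1$ and $K=B_m(s)$. On $K$ we have the
quadratic forms
\[
q_0(\xi)=\Tr_{K/B_m}(\xi^2),\qquad q_1(\xi)=\Tr_{K/B_m}(s\xi^2).
\]
The rationality assertion in the next proposition is a variant of
\cite[Proposition 3]{STZ}, where the matrix $YX$ is used in place of $Y$.

\begin{prop}\label{p3.1}
Let $n=2m+e$ with $e\in\{0,1\}$. There is an embedding $B_m\subset F_n$
such that $F_n$ is rational over $B_m$ and
$q\simeq e\qf1\perp\qf2(q_0\perp q_1)$ over $F_n$.
\end{prop}

\begin{proof}
Step 1. Let $X=\diag(x_1,\dots,x_n)$ and $v=(1,\dots,1)^t$. Let $Y$ be
the skew-symmetric matrix with $Y_{ij}=1/(x_i-x_j)$ for $i\ne j$. Both
matrices preserve $E$, and
\begin{equation}\label{e3.1}
XY-YX=vv^t-I.
\end{equation}
Multiplying by $Y^j$ and taking traces gives $v^tY^jv=\tr Y^j$.

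The characteristic polynomial of $Y$ has the form
$\chi(y)=y^e\prod_{j=1}^m(y^2+s_j)\in F_n[y]$, with the $s_j$ in an
algebraic closure. It is separable. Indeed, substitute
$x_{2j}=x_{2j-1}-h/\mu_j$, with new variables $h,\mu_1,\dots,\mu_m$. At
$h=0$ the matrix $hY$ becomes block diagonal, with characteristic
polynomial $y^e\prod(y^2+\mu_j^2)$.

Step 2. We have $(Y^iv)^t(Y^jv)=(-1)^i\tr Y^{i+j}$. For $0\le i,j<n$ the
determinant of this matrix is, up to sign, the discriminant of $\chi$.
Hence $v,Yv,\dots,Y^{n-1}v$ is a basis of $E$, and $q$ is isometric to the
form $f\mapsto\Tr(f(y)f(-y))$ on $F_n[y]/(\chi)$.

Step 3. Let $F'\subset F_n$ be generated over $k$ by the $m$ elementary
symmetric functions of the $s_j$ and the $n-m$ elements $\tr(XY^j)$ with
$j$ even, $0\le j<n$. For odd $j$ we have $\tr(XY^j)=0$. In the basis of
Step 2 the operators $Y$ and $vv^t$ have matrices over $F'$. Equation
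\eqref{e3.1} and the values $\tr(XY^j)$, $0\le j<n$, therefore form a
linear system over $F'$ for the matrix of $X$.

This system has only one solution. The difference of two solutions
commutes with $Y$, so it is a polynomial in $Y$; it is also
trace-orthogonal to all such polynomials, so it is zero because $\chi$
is separable. Thus the characteristic polynomial of $X$ lies in $F'[y]$,
and $F'=F_n$. Our $n$ generators are consequently algebraically
independent, which gives the required embedding of $B_m$.

Finally $F_n[y]/(\chi)=F_n^e\times(K\otimes F_n)[y]/(y^2+s)$. On an
element $\xi+\eta y$ of the last factor, the form of Step 2 has the value
$2q_0(\xi)+2q_1(\eta)$.
\end{proof}

The determinant of $q$ is $d=s_1\cdots s_m$, and
$w_2(q)=w_2(q_0\perp q_1)+(2,d)$. By Theorem \ref{t2.5} the obstruction
classes of $\tS n$ and $\hS n$ are
\begin{equation}\label{e3.2}
\tilde c_m=w_2(q_0\perp q_1),\qquad \hat c_m=\tilde c_m+(-1,d),
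\end{equation}
and they are defined over $B_m$. Lemma \ref{l2.6} now gives the following.

\begin{prop}\label{p3.2}
Let $m=\lfloor n/2\rfloor$. The fields $k(\hS n)$, $k(\tS n)$,
$k(\tA n)$ and $k(G_n)$ are rational over $B_m[\hat c_m]$,
$B_m[\tilde c_m]$, $B_m(\sqrt d)[\tilde c_m]$ and $B_m[(-1,d)]$,
respectively. \qed
\end{prop}

In particular $k(\hS{2m+1})$ is isomorphic to a rational extension of
$k(\hS{2m})$. In characteristic $0$ this is due to Plans
\cite[Theorem 11]{Pl2}.

We fix some notation for $n=4$. Take the orthonormal basis
\begin{gather*}
f_0=\tfrac12(1,1,1,1),\qquad f_1=\tfrac12(1,1,-1,-1),\\
f_2=\tfrac12(1,-1,1,-1),\qquad f_3=\tfrac12(1,-1,-1,1),
\end{gather*}
and write $(x_1,\dots,x_4)=2(\sigma f_0+u_1f_1+u_2f_2+u_3f_3)$. The group
$S_4$ fixes $\sigma$ and acts on the $u_j$ by permutations and even
numbers of sign changes; we call this the \emph{reflection action}. Then
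\begin{equation}\label{e3.3}
F_4=k(\sigma,P,S,R),\quad P=\sum u_j^2,\quad S=\sum_{i<j}u_i^2u_j^2,\quad R=u_1u_2u_3 .
\end{equation}
The elements of trace zero in $E$ are the $\sum_{j\ge1}\xi_jf_j$ for which
$(\xi_j)$ transforms like $(u_j)$. We have $q=\qf1\perp\psi$, where
$\psi=\sum\xi_j^2$ is the restriction of $q$ to this subspace.

\begin{prop}\label{p3.3}
Let $a,b$ be independent variables and
\[
c=\HH+(\delta,\epsilon a)+(b,a^2-a).
\]
For the groups $G$ below, $k(G)$ is rational over a field
$L\approx k(\delta,a,b)[c]$.
\[
\begin{array}{c|c|c|c|c}
G&\hS4,\hS5,\tA6,\tA7&\tS4,\tS5&\hS6,\hS7&\tS6,\tS7\\ \hline
\delta&2&-2&\text{a variable}&\text{a variable}\\
\epsilon&1&1&1&-1
\end{array}
\]
\end{prop}

\begin{proof}
\textit{Case} 1. $m=2$. Put $p=s_1+s_2$, $a=4s_1s_2/p^2$ and $b=-2p$.
Then $B_2=k(a,b)$, $q_0\simeq\qf{2,2(1-a)}$, $q_1\simeq\qf{p,pa(1-a)}$,
and $d=a$ modulo squares. Hence
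\[
\tilde c_2=(-2,1-a)+(p,a^2-a)=\HH+(-2,a)+(b,a^2-a).
\]
Adding $(-1,a)$ gives $\hat c_2$.

\textit{Case} 2. $m=3$. Let $\lambda$ be a new variable, and embed $B_3$
in $F_4(\lambda)$ by $s_j=\lambda u_j^2$. Since
$s_1s_2s_3=\lambda(\lambda R)^2$, we have
$F_4(\lambda)=B_3(\sigma,\lambda R)$, a rational extension of $B_3$, and
$d=\lambda$ modulo squares. By Proposition \ref{p3.1} and Case 1, $F_4$
is rational over $k(a,b)$, with $\det\psi=a$ and
$w_2(\psi)=\tilde c_2+(2,a)$. By \eqref{e2.1} this means
$C(\psi)=(b,a^2-a)$.

Writing $\xi_j=u_j\theta_j$ identifies $\psi$ with the form
$\Tr(u_1^2\theta^2)$ on the cubic field $F_4(u_1^2)$. So
$q_1\simeq\qf\lambda\psi$ over $F_4(\lambda)$. This cubic field has
discriminant $a$, so $q_0\simeq\qf{1,2,2a}$ by Proposition \ref{p3.1}
with $n=3$. Using \eqref{e2.1} again,
\begin{align*}
\tilde c_3&=(2,a)+C(\psi)+\HH+(-1,\lambda a)+(a,\lambda a)\\
&=\HH+(2\lambda,-a)+(b,a^2-a).
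\end{align*}
Adding $(-1,\lambda)=(-1,2\lambda)$ gives
$\hat c_3=\HH+(2\lambda,a)+(b,a^2-a)$. Put $\delta=2\lambda$.

For $\tA6$ and $\tA7$, note that $F_4(\sqrt\lambda)$ is rational over both
$B_3(\sqrt d)$ and $k(a,b)$, and that $\tilde c_3=\hat c_2$ over it.
\end{proof}

The next lemma replaces the Severi--Brauer variety of $c$ by two
quadrics. Put $\beta=\HH+(\delta,\epsilon a)$. Let $Z$ be the projective
quadric over $k(\delta,a)$ of its Albert form
$\qf{1,1,1,\delta,\epsilon a,-\epsilon a\delta}$, and let $F_Z$ be the
function field of $Z$.

\begin{lemma}\label{l3.4}
Let $Q'$ be any quaternion algebra over $F_Z$ with
$(a)\cup Q'=(a)\cup\beta$. Let $M$ be the function field over $F_Z$ of
the affine quadric $\Nrd_{Q'}(z)=a$. Then $k(\delta,a,b)[c]\approx M$.
\end{lemma}

\begin{proof}
Let $h$ be a new variable and $\alpha=ah^2$. The field $k(\delta,a,b,h)$
is rational over $k(\delta,\alpha,b)$, and replacing $a$ by $\alpha$ turns
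$c$ into $c'=\beta+(b,\alpha^2-\alpha)$. Over any field that splits $c'$,
the class $\beta$ is a quaternion class, so $Z$ has a point. By Lemma
\ref{l2.8},
\[
k(\delta,a,b)[c]\approx k(\delta,a,b,h)[c']\approx F_Z(b,h)[c'].
\]
Over $F_Z$ the class $\beta$ is represented by a quaternion algebra $Q$.
Let $T$ be the variety over $F_Z(b,h)$ of pairs $(i,j)$ of pure
quaternions in $Q$ with
\[
i^2=\alpha^2-\alpha,\qquad j^2=b,\qquad ij=-ji .
\]
It is the $PGL_1(Q)$-torsor of isomorphisms $(\alpha^2-\alpha,b)\to Q$,
and has points exactly over the splitting fields of $c'$. So
$F_Z(b,h)[c']\approx F_Z(b,h)(T)$.

In the last field we may eliminate $b$. For given $i$, the element $j$
then ranges over a vector space of dimension $2$. There remains the
$F_Z$-variety of pairs $(h,i)$ with $i^2=\alpha^2-\alpha$. The formulas
\[
z=(\alpha+i)/h,\qquad h=\Trd(z)/2a,\qquad i=hz-ah^2
\]
identify it birationally with the quadric $\Nrd_Q(z)=a$. By Theorem
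\ref{t2.3}(1), this quadric and $\Nrd_{Q'}(z)=a$ are each rational over
the function field of the other.
\end{proof}

\section{Proof of Theorem \ref{t1.4}}

We write $|z|^2$ for the sum of the squares of the coordinates of $z$.

\bigskip
\textit{Case} 1. $n=4$ or $5$.

Step 1. Here $\beta=\HH+(2,a)$, and
$(a)\cup(2,a)=(a)\cup(2,-1)=0$. So we may take $Q'=\HH$ in Lemma
\ref{l3.4}. Eliminating $a=|z|^2$, we see that $M$ is the function field
over $k(z_1,\dots,z_4)$ of the projective quadric of
\[
\qf{1,1,1,2}\perp|z|^2\qf{1,-2}.
\]
If (C) holds, this form is isotropic. Then $M$ is $k$-rational, and so is
$k(\hS n)$ by Proposition \ref{p3.3}.

\medskip
Step 2. Suppose that (C) fails. Thus $\ch k=0$, $\sqrt2\notin k$, and
$\HH$ is not split by $k(\sqrt2)$. Put
\[
\phi=x_1^2+x_2^2+x_3^2+2x_4^2,\qquad \nu=2y_2^2-y_1^2 .
\]
The function field $M'$ of the affine hypersurface $\phi=\nu|z|^2$ is
rational over $M$. Since $(|z|^2)\cup\HH=0$, we may define
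\[
\eta=(\phi)\cup\HH=(\nu)\cup\HH\in H^3(M').
\]
By Theorem \ref{t2.4} it suffices to show that $\eta$ is unramified and
not constant.

Let $v$ be a discrete valuation of $M'$ trivial on $k$, with residue
field $\kappa$. The residue of $\eta$ is
$v(\phi)\HH_\kappa=v(\nu)\HH_\kappa$, so we may assume that $v(\phi)$ and
$v(\nu)$ are odd. A form over $k$ which is anisotropic over $\kappa$
takes only values of even valuation. Hence both $\qf{1,-2}$ and
$\qf{1,1,1,2}$ are isotropic over $\kappa$. Then so is $\qf{1,1,1,1}$,
and $\HH_\kappa=0$. Thus $\eta$ is unramified.

\medskip
Step 3. The field $M'$ is the function field of the quadric
$|z|^2=\phi/\nu$ over $F=k(x_1,\dots,x_4,y_1,y_2)$. By Theorem
\ref{t2.3}(2), the kernel of $H^3(F)\to H^3(M')$ is generated by
$(\phi\nu)\cup\HH$. So if $\eta$ were constant, one of $(\nu)\cup\HH$ and
$(\phi)\cup\HH$ would be constant in $H^3(F)$, and would have no residues.

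The residue of $(\nu)\cup\HH$ along $\nu=0$ is the class of $\HH$ over a
rational extension of $k(\sqrt2)$, which is not zero. The residue of
$(\phi)\cup\HH$ along $\phi=0$ is the class of $\HH$ over a rational
extension of the function field of the quadric $\phi=0$. If it were zero,
the Cassels--Pfister subform theorem \cite[X.4.5]{La} would make $\phi$
similar to $\qf{1,1,1,1}$. This is impossible, as $\det\phi=2$ is not a
square. Hence $\eta$ is not constant, and part (1) is proved.

\bigskip
\textit{Case} 2. $n=6$ or $7$.

Now $\delta$ is a variable and $\beta=\HH+(\delta,a)$. An affine equation
of $Z$ is
\[
|x|^2+a+\delta(y_1^2-ay_2^2)=0,\qquad x=(x_1,x_2,x_3).
\]
Solving for $\delta$ gives $F_Z=k(a,x_1,x_2,x_3,y_1,y_2)$. Since
$(a,y_1^2-ay_2^2)=0$,
\[
(a)\cup\beta=(a)\cup(-1,-\delta)=(a)\cup(-1,a+|x|^2).
\]
Take $Q'=(-1,a+|x|^2)$ in Lemma \ref{l3.4}. Then $M$ is defined by
\[
z_1^2+z_2^2-(a+|x|^2)(z_3^2+z_4^2)=a .
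\]
This equation has degree one in $a$. So $M$ is $k$-rational, and so is
$k(\hS n)$.

\bigskip
\textit{Case} 3. $n=8$ or $9$.

Write $B=B_4$, $\hat c=\hat c_4$ and $d_i=\det q_i$. By Proposition
\ref{p3.2} we must show that $B[\hat c]\approx k$.

\medskip
Step 1. Let $K_0\subset K$ be the space of elements of trace zero, and
let $\psi$, $\psi'$ be the restrictions of $q_0$, $q_1$ to $K_0$. This
space is the orthogonal complement of $1$ for $q_0$, and of $s^{-1}$ for
$q_1$. Hence
\[
q_0\simeq\psi\perp\qf1,\qquad q_1\simeq\psi'\perp\qf\tau,\qquad\tau=\Tr(s^{-1}).
\]
By \eqref{e2.1}, $w_2(q_0)=C(\psi)+\HH+(-1,d_0)$ and
$w_2(q_1)=C(\psi')+\HH+(-\tau,d_1)$. So \eqref{e3.2} becomes
\begin{equation}\label{e4.1}
\hat c=c_0+(\tau d_0,d_1),\qquad c_0=C(\psi)+C(\psi').
\end{equation}

Let $W$ be the Weil restriction from $B(\sqrt{d_1})$ to $B$ of the
Severi--Brauer variety of $C(\psi)\otimes C(\psi')\otimes B(\sqrt{d_1})$.
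It has dimension $6$. It has a point over an extension of $B$ if and only
if $c_0$ takes the form $(\nu,d_1)$ there. Fix $\nu\in B(W)^\times$ with
$c_0=(\nu,d_1)$. We shall show that both $B[\hat c]$ and $B[c_0]$ are
$\approx B(W)$, and then that $B[c_0]\approx k$.

\medskip
Step 2. Let $\lambda$ be a new variable. The substitution
$s\mapsto\lambda s$ embeds $B$ in $B(\lambda)$, which is rational over the
image. It preserves $c_0$ and the square classes of $d_0,d_1$, and divides
$\tau$ by $\lambda$. By \eqref{e4.1} and Lemma \ref{l2.8},
\[
B[\hat c]\approx B(\lambda)[c_0+(\lambda\tau d_0,d_1)]
\approx B(W)(\lambda)[(\lambda\nu\tau d_0,d_1)].
\]
The equation $y_1^2-d_1y_2^2=\lambda\nu\tau d_0$ of the corresponding
conic can be solved for $\lambda$. Hence $B[\hat c]\approx B(W)$.

\medskip
Step 3. Let $\gamma$ be a generic element of the $B$-space $K$. Its four
coordinates generate the field $B'=k(s_i,\gamma_i:1\le i\le4)^{S_4}$ over
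$B$. The substitution $s\mapsto s\gamma^2$ embeds $B$ in $B'$, which is
rational over the image by Theorem \ref{t2.1}. It preserves the isometry
classes of $q_0$ and $q_1$, and hence $\hat c$. It replaces $\tau$ by
$q_1(\xi)$, where $\xi=(s\gamma)^{-1}$ is again a generic element whose
coordinates generate $B'$. By \eqref{e4.1} it replaces $c_0$ by
$c_0+(\tau q_1(\xi),d_1)$. As in Step 2,
\[
B[c_0]\approx B'(W)[(\nu\tau q_1(\xi),d_1)].
\]
The corresponding conic is $q_1(\xi)=\nu\tau(y_1^2-d_1y_2^2)$. Over
$B(W)$ this is the cone of zeros of the form
$q_1\perp\qf{-\nu\tau,\nu\tau d_1}$. Multiplying that form by
$\tau d_1=\det\psi'$ gives
\[
\qf{\det\psi'}\psi'\perp\qf{d_1,-\nu d_1,\nu}.
\]
This is the Albert form of $C(\psi')+(\nu,d_1)$, a sum which equals the
quaternion class $C(\psi)$. So it is isotropic, and $B[c_0]\approx B(W)$.

\medskip
Step 4. Use the notation of \eqref{e3.3}, with $s_i$ in place of $x_i$.
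In the basis $f_1,f_2,f_3$ the forms $\psi$ and $\psi'$ have matrices $I$
and $\sigma I+\Theta$, where
\[
\Theta=\begin{pmatrix}0&u_3&u_2\\u_3&0&u_1\\u_2&u_1&0\end{pmatrix}.
\]
Thus $\Theta$ is a $B$-linear operator on $K_0$. Its characteristic
polynomial $t^3-Pt-2R$ is irreducible over $B=k(\sigma,P,S,R)$. Put
\[
\ell_j=P-3u_j^2,\qquad N=\ell_1\ell_2\ell_3,\qquad
w=(u_1/\ell_1,u_2/\ell_2,u_3/\ell_3)^t\in K_0 .
\]
Since $\ell_1+\ell_2+\ell_3=0$, we have $w^t\Theta w=0$. Moreover
\begin{equation}\label{e4.2}
\begin{aligned}
N^2|w|^2&=(P^3-27R^2)(P^2-3S),\\
N^2|\Theta w|^2&=(P^3-27R^2)(PS-9R^2).
\end{aligned}
\end{equation}
These are polynomial identities over $\mathbb Z$, so it is enough to check
them over $\Q$. There put $\theta=(P^2-3S)/N$. Then
$\sum\ell_j^{-1}=-3\theta$ and $\sum\ell_j^{-2}=9\theta^2$. From
$u_j^2=(P-\ell_j)/3$ and $\Theta^2=PI-2\diag(u_j^2)+uu^t$ we get
\[
|w|^2=\theta(1+3P\theta),\qquad 3|\Theta w|^2=(1+2P\theta)(1+3P\theta).
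\]
Together with $N=-2P^3+9PS-27R^2$, this gives \eqref{e4.2}.

The ratio $r=|\Theta w|^2/|w|^2$ is therefore a fractional linear
function of $S$, with determinant $P^3-27R^2\ne0$. So
$B=k(\sigma,P,R,r)$.

\medskip
Step 5. Let $w_2$ be a generic vector of the plane in $K_0$ which is
$\psi$-orthogonal to $w$, and let $w_3$ be a generic vector of the line
orthogonal to $w$ and $w_2$. They are defined over a rational extension
$B''$ of $B$, of transcendence degree $7$ over $k$. Let
\[
A=\diag(1,a_2,a_3),\qquad A'=(b_{ij})
\]
be the Gram matrices of $\psi/\psi(w)$ and $\psi'/\psi(w)$ in the basis
$w,w_2,w_3$. Then $b_{11}=\sigma$, and the matrix of $\Theta$ in this basis
is $A^{-1}A'-b_{11}I$. Its trace is zero, so
\begin{equation}\label{e4.3}
b_{22}/a_2+b_{33}/a_3=2b_{11}.
\end{equation}
The field generated over $k$ by the eight elements $a_2,a_3,b_{ij}$
contains $\sigma,P,R,r$, hence $B$. It also contains the entries of the
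matrix expressing the $B$-basis $w,\Theta w,\Theta^2w$ of $K_0$ in terms
of $w,w_2,w_3$. So it is $B''$, and \eqref{e4.3} is the only relation
among these generators.

Let $T$ be the $B''$-variety of pairs $(\mu,h)\in\mathbb G_m\times GL_3$
with $A'=\mu\,h^tAh$. It is a torsor under the group of similitudes of
$A$, which is the connected rational group $\mathbb G_m\times SO(A)$. It
has points exactly over the splitting fields of $c_0$. Hence
$B[c_0]\approx B''(T)$.

In $B''(T)$ we eliminate the $b_{ij}$. If $h_1,h_2,h_3$ are the columns of
$h$, then by \eqref{e4.3} we obtain the function field over
$k(a_2,a_3,\mu)$ of the cone
\[
a_2^{-1}h_2^tAh_2+a_3^{-1}h_3^tAh_3-2h_1^tAh_1=0 .
\]
The left side is a non-degenerate quadratic form in nine variables, and it
vanishes at $h=I$. So $B''(T)$ is $k$-rational. This completes the proof.
\qed

\section{Faithful representations of $\hS4$}

We prove Theorem \ref{t1.5}. Let $G=\hS4$ and $\ch k\ne2,3$. The fields
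$k(V)^G$ and $k(G)$ have a common rational extension by Theorem
\ref{t2.1}, so (C) is necessary by Theorem \ref{t1.4}. Assume now that (C)
holds.

Realize $G$ as the binary octahedral group in $\HH\otimes k(\sqrt2)$. Its
normal subgroup $Q_8$ spans $\HH$. Each $g\in G$ is $g_0/(\sqrt2)^e$,
where $g_0\in\HH^\times$ and $e\in\{0,1\}$ is the parity of $g$ in $S_4$.
Conjugation by $g_0$ gives the \emph{rotation action} of $S_4$ on the pure
quaternions. Its twist by $\sgn$ is the reflection action.

We define a representation $V_1$ on the space $\HH$, together with a pure
quaternion $j$. If $\sqrt2\in k$, let $G$ act by left multiplication, and
choose $j$ with $j^2=-1$. Otherwise $\qf{1,1,1,2}$ is isotropic, so we can
choose $j$ with $j^2=2$; let $g$ act by $v\mapsto g_0vj^{-e}$.

Let $\rho$ be the irreducible $2$-dimensional representation of
$G/Q_8\simeq S_3$. Over $\bar k$, the irreducible representations on which
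$-1$ acts non-trivially are the natural $2$-dimensional one $U$, and
$U\otimes\sgn$ and $U\otimes\rho$. All three are faithful, and $V_1$
becomes $U\oplus U$ or $U\oplus(U\otimes\sgn)$. A faithful representation
over $k$ thus has a faithful irreducible summand contained in $V_1$,
$V_1\otimes\sgn$ or $V_1\otimes\rho$. Twisting $V_1$ by $\sgn$ only changes
the sign of $\sqrt2$ or of $j$. In dimension $2$, rationality follows from
L\"uroth's theorem and Lemma \ref{l2.6}(1) with $r=1$. So by Theorem
\ref{t2.1} three cases remain: $V=V_1$; $V$ absolutely irreducible of
dimension $4$; and $V=V_1\otimes\rho$.

The first two use a common calculation. Let $S_4$ act, by the rotation or
the reflection action, on the quadric
\[
\Sigma_\epsilon:\ x_1^2+x_2^2+x_3^2=\epsilon,\qquad\epsilon\in k^\times,
\]
and put $F=k(\Sigma_\epsilon)^{S_4}$. Let $\epsilon,e_2,e_3$ be the
elementary symmetric functions of the $x_i^2$, and $\Delta$ their
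discriminant. Put $z=\epsilon^2-3e_2$ and
$t=(2\epsilon^3-9\epsilon e_2+27e_3)/z$. Then
\begin{equation}\label{e5.1}
27e_3=(t-3\epsilon)z+\epsilon^3,\qquad 27\Delta=z^2(4z-t^2).
\end{equation}
The quartic extension of $F$ has trace form $\qf1\perp\psi$, with
$\det\psi=\Delta$. On the $F$-space of triples that transform like
$(x_i)$, the sum of squares is $\psi$ for the reflection action and
$\qf\Delta\psi$ for the rotation action. This space contains $(x_i)$, of
square length $\epsilon$, and $(1/x_i)$. Their Gram determinant is
\[
\Gamma=\epsilon e_2/e_3-9=z(2\epsilon-t)/(3e_3).
\]
By Theorem \ref{t2.5} and \eqref{e2.1}, the obstruction class of $G$ over
$F$ is
\begin{equation}\label{e5.2}
c=C(\psi)+\HH+(2,\Delta),\qquad
C(\psi)=\begin{cases}(-\Gamma,-\epsilon)&\text{(rotation)},\\
(-\Gamma,-\epsilon\Delta)&\text{(reflection)}.\end{cases}
\end{equation}

\bigskip
\textit{Case} 1. $V=V_1$.

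Put $\epsilon=-j^2$. The map $v\mapsto vjv^{-1}$ from $V$ to
$\Sigma_\epsilon$ is equivariant for the rotation action. It identifies
$V$ birationally with the vector bundle $\{(x,v):xv=vj\}$, of rank $2$. By
Lemma \ref{l2.6}(1), $k(V)^G$ is rational over the function field of the
conic of class $c$ over $F$.

Here $F=k(z,t,y)$ with $y=\prod_{i<l}(x_i^2-x_l^2)/(zx_1x_2x_3)$, so that
$27e_3y^2=4z-t^2$. Put $N=4-(t-3\epsilon)y^2$. From \eqref{e5.1},
\[
z=(t^2+\epsilon^3y^2)/N,\qquad 27e_3=(t+\epsilon)(t-2\epsilon)^2/N .
\]
Hence $F=k(t,y)$. Since $\Delta=e_3$ modulo squares and
$(-\epsilon,t^2+\epsilon^3y^2)=0$, formula \eqref{e5.2} gives
\[
c=\bigl(-\epsilon,(t-2\epsilon)(t+\epsilon)\bigr)+\HH+\bigl(2,3(t+\epsilon)N\bigr).
\]
If $\sqrt2\in k$, then $\epsilon=1$. Otherwise $\epsilon=-2$, and
$\HH=(2,\kappa)$ for some $\kappa\in k^\times$. The conic is, respectively,
\[
X^2+Y^2=\frac{2-t}{t+1}\qquad\text{or}\qquad
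X^2-2Y^2=\frac{3\kappa(t+4)}{4-(t+6)y^2}.
\]
In both cases we can solve for $t$, so its function field is $k(X,Y,y)$.
(For $\sqrt2\in k$ this case is also proved in \cite[Section 4]{KZ}.)

\bigskip
\textit{Case} 2. $V$ is absolutely irreducible of dimension $4$.

The action of $Q_8$ makes $V$ a left $\HH$-module, which we identify with
$\HH$. As $g_0^{-1}g$ commutes with $\HH$, we have $gv=g_0v\,r(g)$ with
$r(g)\in\HH^\times$. The map $g\mapsto r(g)^{-1}$ induces a homomorphism
$S_3\to\HH^\times/k^\times$. It is injective, for otherwise the $r(g)$
would commute and $G$ would not span $\operatorname{End}(V)$.

An element of order $3$ in $\HH^\times/k^\times$ is represented by $1+i$,
where $i$ is a pure quaternion with $i^2=-3$. Applying this to the image
of $A_3$, we get $r(g)\,i\,r(g)^{-1}=\sgn(g)\,i$. If $g$ lifts a
transposition, then $g^2=-1$ and $g_0^2=-2$, so $r(g)^2=1/2$. Thus
$\HH=(2,-3)$.

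The map $v\mapsto viv^{-1}$ from $V$ to $\Sigma_3$ is equivariant for the
reflection action. As in Case 1, it suffices to treat the conic of class
$c$. Put $R=x_1x_2x_3$. By \eqref{e5.1} we have $z=27(R^2-1)/(t-9)$, so
$F=k(t,R)$. By \eqref{e5.2},
\[
c=(-2\Gamma,-3\Delta)=\bigl(6z(t-6),\,t^2-4z\bigr).
\]
The conic $X^2=6z(t-6)Y^2+t^2-4z$ can be written as
\[
X^2-t^2=\frac{27\,(6(t-6)Y^2-4)}{t-9}\,(R^2-1).
\]
Over $k(t,Y)$ this is a smooth conic in $X$ and $R$, with the rational
point $(t,1)$. So its function field is $k$-rational.

\bigskip
\textit{Case} 3. $V=V_1\otimes\rho$.

Identify $V$ with $\HH\otimes k^2$. For $v=(v_1,v_2)$ let
$\pi(v)\in\PP^2$ be the line spanned by the pure quaternion
$v_1\bar v_2-v_2\bar v_1$. The rational map $\pi$ is dominant, invariant
under $GL_2$, and equivariant for the rotation action of $S_4$ on $\PP^2$,
which is faithful. By Hilbert's Theorem 90 there is
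$A\in GL_2(k(\PP^2))$ with $A(gp)\rho(g)=A(p)$. Then
\[
v\mapsto\bigl(1\otimes A(\pi(v))\bigr)v
\]
is a $G$-equivariant birational map from $V_1\otimes\rho$ to
$V_1\oplus V_1$; its inverse is given by the same formula with $A^{-1}$.
Now apply Case 1 and Theorem \ref{t2.1}. \qed

\section{Other double covers}

The computations of Section 3 apply to several further groups.

\begin{theorem}\label{t6.1}
Let $k$ be any field.

{\rm(1)} If {\rm(C)} holds, then $k(SL_2(\F_9))$ and $k(\tA7)$ are
$k$-rational.

{\rm(2)} If {\rm(C)} fails, then none of $k(SL_2(\F_9))$, $k(\tA7)$,
$k(SL_2(\F_7))$ is retract $k$-rational.
\end{theorem}

\begin{proof}
In Proposition \ref{p3.3} the groups $\tA6\simeq SL_2(\F_9)$ and $\tA7$
have the same class $c$ as $\hS4$. So Case 1 of Section 4 applies to them
without change. In particular, if (C) fails, $H^3(k(\tA7))$ contains a
non-constant unramified class.

The group $SL_2(\F_7)$ has index $15$ in $\tA7$. Its field of invariants
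in the regular representation of $\tA7$ is rational over $k(SL_2(\F_7))$
and has odd degree over $k(\tA7)$. Restriction to this field is injective
on $H^3$, so the class stays unramified and non-constant. Apply Theorem
\ref{t2.4}.
\end{proof}

The group $\tS4$, and $\tS5$ in characteristic $0$, were treated by Plans
\cite{Pl1,Pl2}. For $G_n$, rationality was proved in \cite{Pl2} and
\cite[Section 5]{KZ} when $\sqrt{-1}\in k$ or $n\le5$, under restrictions
on the characteristic. Part (2) below is little more than a consequence
of the coordinates of \cite{STZ}.

\begin{theorem}\label{t6.2}
Let $k$ be any field.

{\rm(1)} $k(\tS n)$ is $k$-rational for $4\le n\le7$.

{\rm(2)} $k(G_n)$ is $k$-rational for every $n\ge3$.
\end{theorem}

\begin{proof}
(1) Use Proposition \ref{p3.3} and Lemma \ref{l3.4}. For $n=4,5$ the form
defining $Z$ contains the isotropic form $\qf{1,1,-2}$, and
$(a)\cup\beta=(a)\cup(-1,2)=0$. So $Q'$ may be taken split, and $M$ is
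$k$-rational. For $n=6,7$ the equation of $Z$ has degree one in $\delta$,
so $F_Z$ is rational over $k(a)$. Since $(a)\cup(\delta,-a)=0$, we may take
$Q'=\HH$, and the equation $|z|^2=a$ eliminates $a$.

(2) By Proposition \ref{p3.2}, $k(G_n)$ is rational over $B_m[(-1,d)]$.
This field is $B_m$, or the function field over $B_m$ of the conic
$y_1^2+y_2^2=d$. Since $d=s_1\cdots s_m$ is one of the $m$ elementary
symmetric functions generating $B_m$, it is $k$-rational.
\end{proof}

\end{document}
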